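# Topological volume and the geometric decomposition of 3–manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological volume $\operatorname{volt}(M)$ of a closed, orientable 3–manifold is the least volume of a hyperbolic link in $M$. This paper determines $\operatorname{volt}(M)$ for every $M$, up to a universal multiplicative constant. The answer adds the volumes of the hyperbolic pieces, the sizes of the base orbifolds of the Seifert pieces, and a Farey distance for each JSJ torus. In particular, the families of 3–manifolds that arise by surgery on a single link are characterised. It is also shown that volume minimisers can need arbitrarily many components, and that topological volume can be multiplicative under covers of non-hyperbolic manifolds.

## 1 Introduction

Every closed, orientable 3–manifold $M$ contains a hyperbolic link, possibly empty. The least volume of such a link is the *topological volume* $\operatorname{volt}(M)$, and a link attaining it is a *minimiser*. The invariant comes from [BBBMP]. Kegel, Ray, Spreer, Thompson and Tillmann [KRSTT] propose using it to order all 3–manifolds, as hyperbolic volume orders the hyperbolic ones.

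This raises the question of what $\operatorname{volt}$ measures. Unlike triangulation complexity, it is bounded on lens spaces. Unlike simplicial volume, it is unbounded on Seifert fibered spaces. We answer the question with a formula that is read off from the geometric decomposition.

**Related work.** In [KRSTT], $\operatorname{volt}(M)$ is bounded above using a surgery diagram and below using the rank of $H_1(M;\mathbb Z_p)$. These bounds are comparable on certain Seifert fibered spaces, but they do not decide, for example, whether $\operatorname{volt}$ is bounded on torus bundles. Schmalian [Sch] shows that $\operatorname{volt}$ is computable. Rieck and Yamashita [RY1, RY2] use the Farey graph to bound their link volume and to restrict the fillings of a fixed manifold.

Formulas up to bounded factors are known for the volume of fibered manifolds, by Brock [Br], with sharp constants for punctured torus bundles in [GF]. They are known for the triangulation complexity of fibered hyperbolic, elliptic and sol manifolds, by Lackenby and Purcell [LP1, LP2], and of Seifert fibered spaces with boundary, by Jackson [Ja]. The additional difficulty for $\operatorname{volt}$ is that arbitrarily complicated Dehn fillings, along an unknown link, cost nothing.

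**Our contributions.** Write $d(s,s')$ for the distance between two slopes on a torus in the Farey graph, in which slopes are adjacent if they meet once. Let $P$ be closed, orientable and prime. If $P=S^2\times S^1$, put $\Phi(P)=1$. If $P$ is a torus bundle with Anosov monodromy $\varphi$, put $\Phi(P)=\min_s d(s,\varphi s)$.

Otherwise, cut $P$ along its JSJ tori. For a Seifert piece $N$, let $\sigma(N)=1+g+b+e$, where the base has genus $g$ (or $g$ cross-caps), $b$ boundary components and $e$ cone points. Each boundary torus of a piece has a *preferred slope*: the fibre if the piece is Seifert fibered, and a shortest slope on the cusp if it is hyperbolic. For a JSJ torus $T$, let $d(T)$ be the distance between the preferred slopes of its two sides. Put
$$\Phi(P)=\sum_{N\text{ hyperbolic}}\operatorname{vol}(N)+\sum_{N\text{ Seifert}}\sigma(N)+\sum_{T}d(T).$$
Where there is a choice of fibration or of shortest slope, take the least value; the proofs work for any choice. Finally, let $\Phi(M)$ be the sum of $\Phi(P)$ over the prime summands of $M$, with $\Phi(S^3)=1$.

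**Theorem 1.1.** *There is a universal constant $C$ such that every closed, orientable 3–manifold $M$ satisfies*
$$C^{-1}\,\Phi(M)\le \operatorname{volt}(M)\le C\,\Phi(M).$$

We do not compute $C$. The lower bound is the main point. It restricts all Dehn fillings of all cusped hyperbolic manifolds, with no hypothesis on the slopes or the number of cusps.

**Corollary 1.2.** *A set of closed, orientable 3–manifolds can be obtained by Dehn surgeries on one link in $S^3$ if and only if $\Phi$ is bounded on it.*

The proof also controls the cusps that are left unfilled.

**Theorem 1.3.** *Let $N$ be a hyperbolic manifold obtained by filling some cusps of an orientable, finite-volume hyperbolic 3–manifold $X$. For each remaining cusp $T$, let $a_T^X$ and $a_T^N$ be shortest slopes in $X$ and $N$. Then $\sum_T d(a_T^X,a_T^N)\le C\operatorname{vol}(X)$, with $C$ universal.*

Let $h(M)$ be the least number of components of a minimiser. It is left open in [KRSTT] whether $h(M)$ can exceed one (see Question 2.5 there), and whether $\operatorname{volt}$ is strictly submultiplicative under covers of non-hyperbolic manifolds (Question 2.10). Our last result settles both.

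**Theorem 1.4.** *For every $k\ge1$ there is a $k$–fold cover $M_k\to M_1$ of closed, orientable, irreducible, non-hyperbolic 3–manifolds with*
$$h(M_k)\ge 2k\qquad\text{and}\qquad \operatorname{volt}(M_k)=k\operatorname{volt}(M_1).$$

In Section 2 we replace $\operatorname{volt}(M)$ by the least number of tetrahedra in a link exterior in $M$. Section 3 shows that cutting along normal surfaces costs only a bounded factor, using parallelity bundles as in [La]. Section 4 treats $T^2\times I$ by finding a short vertical arc, an idea from [LP2].

The main step is Section 5, which shows that a triangulation of any link exterior in a piece approximately determines its preferred slopes. We cut out a collar of each boundary torus using least area surfaces. This is modelled on Gabai's construction of solid tori around geodesics [Ga], and adapts arguments of [FHS, JR, HRS]. Section 6 proves the first three results, and Section 7 proves Theorem 1.4.

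## 2 Definitions, examples and a combinatorial model

### 2.1 Conventions and quoted results

All 3–manifolds are orientable, and geometrisation is used freely. We write $x\lesssim y$ if $x\le Cy$ for a universal $C$, and $x\asymp y$ if also $y\lesssim x$. A *large piece* is a compact manifold with non-empty toroidal boundary that is hyperbolic, or Seifert fibered over an orbifold of negative Euler characteristic.

The distance between two slopes is at most their intersection number. The two ends of an edge separate the Farey graph. The graph is Gromov hyperbolic, so $\min_s d(s,\varphi s)$ exceeds the *stable length* $\lim d(s,\varphi^ks)/k$ by at most a constant [CDP, Chapter 10]. Put $\mathsf R=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\mathsf L=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, and let $v_{tet}$ be the volume of the regular ideal tetrahedron.

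We use the following results.

**(A)** [Th, §6.5], [So]. Let $Y$ be compact with empty or toroidal boundary. Its simplicial volume $\|Y\|$ is at most the number of tetrahedra in a triangulation, and does not increase under Dehn filling. The total volume of its hyperbolic pieces is $v_{tet}\|Y\|$.

**(B)** (Jørgensen–Thurston; see [KR].) A finite-volume hyperbolic 3–manifold $X$ contains a link whose compact exterior has a triangulation with $\lesssim\operatorname{vol}(X)$ tetrahedra.

**(C)** [My2, Theorem 1.1 and Lemma 2.1]. Call a compact Haken manifold other than a ball *excellent* if it contains no essential sphere, disc, annulus or torus. A non-empty proper 1–manifold in a compact connected 3–manifold, meeting each boundary sphere at least twice, is homotopic rel boundary to one with excellent exterior. Moreover, suppose excellent manifolds are glued along boundary subsurfaces whose components have negative Euler characteristic. If these subsurfaces and their complements in the boundary are incompressible, the result is excellent.

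**(D)** [GF, Theorem B.1]. The punctured torus bundle with monodromy $\mathsf R^{a_1}\mathsf L^{b_1}\cdots \mathsf R^{a_m}\mathsf L^{b_m}$, all exponents positive, has volume at least $2m\,v_{tet}$.

**(E)** [CF, Theorem 1.1]. Let $\mathbb H^3/\Gamma$ be a manifold of finite volume. Any two planes in $\mathbb H^3$ at positive distance are separated by an embedded lift of a closed immersed quasi-Fuchsian surface.

**(F)** [AST, Theorem 9.1]. Let $S$ be an essential surface in a finite-volume hyperbolic 3–manifold $X$. Cut $X$ along $S$ and double along the copies of $S$ to obtain $D$. Then $\operatorname{vol}(X)\ge\frac12v_{tet}\|D\|$.

**Example 2.1.** By Theorem 1.1, a closed Seifert fibered space has $\operatorname{volt}\asymp 1+g+e$, even if it is a homology sphere. The torus bundles with monodromies $(\mathsf R\mathsf L)^k$ and $\mathsf R^k\mathsf L$ both have simplicial volume zero, Heegaard genus at most three, and triangulation complexity $\asymp k$ [LP2]. The first has $\operatorname{volt}\asymp k$, while the second has bounded topological volume.

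### 2.2 Filled triangulations

A **filled triangulation** of a compact 3–manifold $Y$ consists of a union $V$ of disjoint solid tori in its interior, possibly empty, and a triangulation of $Y\setminus\operatorname{int}V$. Its *size* is the number of tetrahedra. As in [KR], let $t_C(Y)$ be the least size.

Triangulations are face pairings of tetrahedra. Two barycentric subdivisions make them simplicial, at the cost of a bounded factor. A decomposition into balls and polygons can be triangulated by coning, with at most two tetrahedra for each side of each polygon. A boundary slope is *simplicial* if it is represented by a simple closed edge path.

**Lemma 2.2.** *Let $s$ be a simplicial slope on a boundary torus with $m$ triangles. By attaching a collar of $\lesssim m$ tetrahedra, we can arrange that the torus has two triangles and an edge of slope $s$.*

*Proof.* Add to $s$ an edge path across the complementary annulus, obtaining a graph $\Theta$ whose complement is a disc. Then $\Theta\times I$ cuts $T^2\times I$ into one ball. Use the given triangulation at the bottom. At the top use $\Theta$, without its vertices of valence two. Coning gives $\lesssim m$ tetrahedra. There are only finitely many possibilities for the top together with $s$, so a bounded number of further tetrahedra suffices. ∎

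**Lemma 2.3.** *Let $\tau_0,\tau_1$ be two-triangle triangulations of $T^2$ containing slopes $s_0,s_1$. Then $T^2\times I$ has a filled triangulation of size $\lesssim 1+d(s_0,s_1)$ with ends isotopic to $\tau_0$ and $\tau_1$.*

*Proof.* By stacking along a Farey geodesic, we may assume that $\tau_0$ and $\tau_1$ share a slope $s$. They then differ by a power of the Dehn twist about $s$. Fix, once and for all, a triangulation of the exterior of $s\times\{\frac12\}$ with $\tau_0$ at both ends. Apply the required number of twists along the part of $s\times[\frac12,1]$ in this exterior. ∎

### 2.3 Comparison with topological volume

The following is a variation on Myers' construction of hyperbolic knots [My1].

**Proposition 2.4.** *For closed $M$ we have $\operatorname{volt}(M)\asymp t_C(M)$.*

*Proof.* Applying (B) to a minimiser gives $t_C(M)\lesssim\operatorname{volt}(M)$.

Conversely, let $M$ be a filling of a manifold $X$ with $n$ tetrahedra. Apply Lemma 2.2, attach a fixed triangulated solid torus to each boundary component, and subdivide. This gives a closed manifold with a simplicial triangulation of size $\lesssim n$, whose 1–skeleton contains a link $L$ with exterior $X$. It suffices to enlarge $L$ to a hyperbolic link of volume $\lesssim n$.

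Let $H_1\cup_SH_2$ be the Heegaard splitting given by the 1–skeleton and the dual 1–skeleton $G_2$. The surface $S$ is tiled by squares, one in each tetrahedron of the barycentric subdivision. The discs of $H_1$ dual to the edges cut $S$, along sides of squares, into planar surfaces. In the graph dual to the squares, choose a maximal tree in each planar surface and one edge across each disc boundary. Push their union into $H_1$ and prune its leaves. The result is a spine $G_1$ of $H_1$ containing an isotopic copy of $L$. Both $G_1$ and $G_2$ have valences between two and four.

Thicken each $G_i$ to a union of balls, one for each vertex, glued along discs. Each ball contains at most one arc of $L$, which is unknotted. By (C), we can add arcs, with two endpoints on each gluing disc, so that the whole tangle has excellent exterior. No component of the punctured gluing discs, or of their complement in the boundary of this exterior, is a disc. Hence all these surfaces are incompressible. By (C), the resulting links in $H_1$ and $H_2$ have excellent exteriors. Gluing these along $S$ gives an excellent manifold with toroidal boundary, which is hyperbolic.

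Each tetrahedron meets $G_1\cup G_2$ in one of finitely many patterns, so the tangles can be taken from a finite list. The link is therefore a subcomplex of a subdivision of size $\lesssim n$, and (A) bounds its volume. ∎

## 3 Normal surfaces in filled triangulations

### 3.1 Normalisation

Fix a simplicial filled triangulation of $Y$, with 2–skeleton $K$. By [CdV], each torus of $\partial V$ has a flat metric in which the edges are geodesic. Identify each component of $V$ with $D^2\times S^1$ so that the meridians $\partial D^2\times\{t\}$ are geodesics. After a perturbation, no edge is parallel to them. Orient the edges of $\partial V$ upwards, that is, by increasing $t$. This structure lifts to covers of $Y$, where a component of $V$ may become $D^2\times\mathbb R$.

Surfaces are two-sided, transverse to the triangulation, and meet $V$ in meridian discs. A surface is **level** if these discs have the form $D^2\times\{t\}$. It is **monotone** if edges of $\partial V$ only cross these discs from the lower side to the upper side. Level surfaces are monotone. Any surface meeting the cores of $V$ in $k$ points is isotopic to a level surface with $k$ meridian discs.

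The **weight** of a surface is the pair (number of meridian discs, number of points on edges), ordered lexicographically. A *returning arc* is an arc of intersection with a face that has both ends on one edge. A surface is *normal* if it meets the tetrahedra in triangles and quadrilaterals.

**Lemma 3.1.**

1. *Let $F$ be a compact, incompressible, $\partial$–incompressible surface without sphere or disc components, in an irreducible, $\partial$–irreducible cover of $Y$. Suppose $F$ has least weight among the level surfaces in its isotopy class, or among the monotone ones. Then $F$ has no returning arc, and is isotopic to a normal surface with the same meridian discs and the same arcs in the faces.*
2. *If $Y$ is closed, it contains a normal, level system of spheres whose complementary pieces become irreducible when capped off with balls.*

*Proof.* The usual normalisation procedure has two moves. The first is surgery along a disc in a face or a tetrahedron. In (1), this splits off a sphere, which we discard. By minimality that sphere has weight zero, so it contains no arcs. In (2), start from a level system of least weight with the stated complementary pieces. Keep both spheres after each surgery, and discard only spheres lying inside a tetrahedron. This preserves the weight and the condition on the pieces.

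Suppose that no such surgery remains and the surface is not normal. Then there is a disc in a face or tetrahedron, bounded by an arc of the surface and a segment $e$ of an edge, and otherwise disjoint from the surface. The second move pushes the surface across this disc. If $e\not\subset\partial V$, this lowers the weight as usual and does not affect $V$.

If $e\subset\partial V$, then $e$ runs from the upper side of one meridian disc to the lower side of the next. These discs are distinct, because the surface is two-sided. The move joins them into a boundary-parallel disc in $V$, which we push out. After making the other discs level, we again have smaller weight. Both cases contradict minimality. ∎

### 3.2 Chambers

We will cut along normal surfaces that may cross each other. A **chamber** is a connected 3–dimensional submanifold $W$ of $Y$, or of a cover, with frontier transverse to the triangulation, such that:

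- $W\cap\partial Y$ is a union of components of $\partial Y$, and $W\cap V$ is a union of components of $V$ and *slices* $D^2\times(\text{interval})$;
- $W$ meets each face in disjoint convex *polygons*;
- $W$ meets each tetrahedron in disjoint balls, called *rooms*, each cut off by disjoint discs and containing at most one polygon from each face.

For example, a closed, normal, level surface with straight arcs cuts $Y$ into chambers.

A polygon is *big* if it contains a vertex of its face or meets all three sides, and *small* otherwise. Assign to each big polygon one of four types: a vertex that it contains, or else the central type. Disjoint convex polygons are separated by a line that misses a side of the face. Hence:

$$\text{two big polygons of the same type in the same face intersect.}\tag{3.1}$$

Let $b(W)$ be the number of big polygons, and let $G$ be the union of the rooms containing one. We count a maximal arc of the boundary of a polygon in the interior of its face as a single side. Then each room has boundedly many polygons and sides. The sides of polygons of $G$ that lie in $\partial W$ form a graph $\mathcal G(W)$ with $\lesssim b(W)$ edges. It includes the 1–skeleton of $W\cap\partial Y$.

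**Lemma 3.2.** *Let $W$ be a compact chamber whose boundary consists of spheres and tori.*

1. *If $b(W)=0$, then $W$ is an $I$–bundle over a surface.*
2. *If $b(W)>0$, then $W$ has a filled triangulation of size $\lesssim b(W)$ with $\mathcal G(W)$ in its 1–skeleton.*
3. *Suppose $W$ is a large piece, or $W\cong T^2\times I$ with one end in $\partial Y$. Then $\mathcal G(W)$ contains an essential simple closed curve on every component of $\partial W$.*

*Proof.* A small polygon meets the boundary of its face in at most two intervals. Fibre it by intervals so that these are fibres. The polygons of a room outside $G$ form a closed or open chain. So this room is a copy of $D^2\times I$ in which its polygons are vertical. A small polygon in $\partial V$ is a band joining the two ends of a slice. So each slice is also a copy of $D^2\times I$ in which its small polygons are vertical.

Glue these rooms and slices along the polygons they share. This gives an $I$–bundle $\mathcal B$ over a compact surface. We recover $W$ by gluing together $\mathcal B$, the rooms of $G$, and the components of $V$ contained in $W$. The *attaching region* in $\partial\mathcal B$ is a union of fibres, tiled by $\lesssim b(W)$ polygons of $G$. The rest of $\partial \mathcal B$ is $\partial W\setminus G$. This proves (1).

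(2) Let $\Sigma$ be the base of a component of $\mathcal B$. Suppose that $p$ of its boundary circles meet the attaching region; then $p\ge1$. Take the horizontal boundary together with the vertical annuli over the other boundary circles. This surface has at most two components, $2p$ boundary circles, and Euler characteristic $2\chi(\Sigma)$. Its interior embeds in $\partial W$, so each component has genus at most one. Therefore $\chi(\Sigma)\ge -p$.

Thus at most $p+1$ arcs cut $\Sigma$ into a disc. Slide their endpoints so that the fibres over them are sides of polygons or lie outside the attaching region. The rectangles over these arcs cut the component into one ball. The polygons on its boundary have a total number of sides bounded linearly by the number of attaching polygons. Now cone these balls and the rooms of $G$, and leave the components of $V$ inside $W$ untriangulated.

(3) Suppose the claim fails on a torus $T\subset\partial W$. The set $G\cap T$ is a union of discs with boundaries in $\mathcal G(W)$, so it contains no essential loop. Hence $T\setminus G$ contains simple closed curves $x,y$ that cross once.

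Let $\iota$ be the fibrewise reflection of $\mathcal B$. It preserves $\partial W\setminus G$, reverses orientation, and is homotopic to the identity. So $\iota(x\cup y)$ lies on a boundary torus, and $\pi_1T$ is conjugate into the fundamental group of that torus. In a large piece, this forces the torus to be $T$ and the conjugating element to lie in $\pi_1T$. The same holds for $T^2\times I$, since its other end lies in $G$. Thus $\iota x,\iota y$ are homologous in $T$ to $x,y$. But their intersection number has the opposite sign, a contradiction. ∎

## 4 Filled triangulations of $T^2\times I$

**Proposition 4.1.** *Suppose $Y=T^2\times I$ has a filled triangulation of size $n$, with simplicial slopes $s_0,s_1$ on its ends $T_0,T_1$. Then $d(s_0,s_1)\lesssim n$.*

*Proof.* By Lemma 2.2, we may assume that each $T_i$ is the second barycentric subdivision of a two-triangle torus containing $s_i$. We find a vertical arc of bounded local complexity, and then close up its exterior to a punctured torus bundle.

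*Step 1: an annulus.* Fix an edge path $\gamma$ from $T_0$ to $T_1$, and an isotopy class of co-oriented vertical annuli. Among the monotone annuli of least weight in this class, choose $A$ to minimise the algebraic intersection number $A\cdot\gamma$. By Lemma 3.1 we may take $A$ normal. Remove a thin neighbourhood of $A$, leaving $Y'\cong A\times I$ with copies $A_\pm$ of $A$ in its boundary.

Call a normal disc of $A$ *exposed* unless the next disc on its positive side is normally parallel to it. Each tetrahedron has at most ten exposed discs. We claim that the union of the exposed discs connects $T_0$ to $T_1$.

Suppose not. Then $A_+$ has a core curve $c$ that avoids the exposed discs and the edges. Consider the regions between parallel normal discs, and the slices of $V$ between consecutive meridian discs. By monotonicity, a band shared by such a region and a slice joins the two ends of the slice. So these pieces form an $I$–bundle, with $c$ in its horizontal boundary.

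The component containing $c$ is a product. Otherwise it would contain a Möbius band with boundary in $A_+$. That boundary is not a core of $A_+$, which is primitive in $H_1(Y')$. Nor is it trivial, since $Y$ contains no projective plane. Hence the fibres through $c$ form an embedded annulus $Z$, disjoint from the edges. Its other boundary curve $c'$ is a core of $A_+$ or of $A_-$.

Suppose $c'\subset A_+$. Replace the annulus in $A_+$ between $c$ and $c'$ by $Z$, obtaining $A'$. A slice met by $Z$ has both ends in $A_+$ and contains a fibre disjoint from $A'$. So if $Z$ meets $V$, suitable cores of $V$ meet $A'$ in fewer points than $A$ has meridian discs. This contradicts minimality. If $Z$ misses $V$, then $A'$ is monotone of least weight, and the removed annulus contains no point of an edge. But $Z$ crosses a band in some face, and an end of that band gives a returning arc of $A'$. This contradicts Lemma 3.1.

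Suppose $c'\subset A_-$. Let $P_\pm\subset A_\pm$ be the annuli between $T_0$ and $Z$, and put
$$A'=P_+\cup Z\cup(A_-\setminus P_-),\qquad A''=P_-\cup Z\cup(A_+\setminus P_+).$$
In a slice met by $Z$, each of these is a single meridian disc that steps between the two ends of the slice. So both annuli are monotone. Their weights add up to twice that of $A$, so both have least weight. The path $\gamma$ starts in the part of $Y'$ between $T_0$ and $Z$, ends outside it, and misses $Z$. Hence $P_+\cdot\gamma-P_-\cdot\gamma=-1$. Thus $A'\cdot\gamma=A\cdot\gamma-1$, a contradiction. This proves the claim.

*Step 2: closing up.* Subdivide the tetrahedra along the exposed discs, and shrink $V$ slightly. We obtain a filled triangulation of size $\lesssim n$ whose 1–skeleton contains a spanning arc $\alpha$ of $A$, disjoint from $V$. This arc is isotopic to a vertical one.

Extend $s_i$ to a basis using the two-triangle torus on $T_i$, and let $g\in \mathrm{SL}(2,\mathbb Z)$ be the change of basis. Write $g=\mathsf J^aw\mathsf J^b$, where $\mathsf J$ is the rotation of order four and $w$ is a positive word in $\mathsf R,\mathsf L$ with $k\ge0$ syllables. A syllable moves the Farey edge $\{0,\infty\}$ to an edge sharing a vertex with it. Hence $d(s_0,s_1)\le k+1$.

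Glue $T_1$ to $T_0$, matching the endpoints of $\alpha$, by the matrix $\mathsf J^{-b}\mathsf L\mathsf R\mathsf J^{-a}$. The monodromy is conjugate to $\mathsf Rw\mathsf L$. There are finitely many possible gluing matrices, and finitely many possible triangulated ends with their bases and marked points. So the gluing can be realised with a bounded number of extra tetrahedra, keeping the closed-up arc in the 1–skeleton.

The exterior of this knot is a punctured torus bundle with a filled triangulation of size $\lesssim n$. By (D) its volume is at least $k\,v_{tet}$. By (A), $k\lesssim n$. ∎

## 5 Locating the preferred slopes

In this section, $N$ is a large piece, and $a_T$ is the preferred slope on a boundary torus $T$.

**Proposition 5.1.** *Suppose $N$ has a filled triangulation of size $n$, with a simplicial slope $s_T$ on each boundary torus. Then $\sum_T d(s_T,a_T)\lesssim n$.*

Give $N$, or its base orbifold, a complete hyperbolic structure of finite volume. Then $\pi_1N$ acts on $\mathbb H=\mathbb H^3$ or $\mathbb H^2$ through a lattice $\Gamma$. Let $\widehat N\to N$ be the cover with deck group $\Gamma$. It is obtained from $E=\mathbb H^3$ or $E=\mathbb H^2\times S^1$ by removing the part over a family of disjoint horoballs.

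### 5.1 Least area surfaces

We need a version of the theory of [JR, FHS] for level surfaces, and give the proofs.

Let $H<\Gamma$ be a closed, orientable quasi-Fuchsian surface group or, in the Seifert case, a cyclic group generated by a hyperbolic translation. Then $E/H\cong S\times\mathbb R$, with $S$ closed and orientable. A *competitor* is a level surface in $\widehat N/H$ that is homeomorphic to $S$ and separates the ends of $E/H$. It projects to $S$ with degree one, so its inclusion is a homotopy equivalence.

The *nodes* of a level surface are its meridian discs and its points on edges outside $\partial V$. Each node lies in an open interval: the set of levels between consecutive vertices of $\partial V$, or the edge. Identify these intervals affinely with $(0,1)$. Make each face outside $\partial V$ a unit equilateral triangle.

The *length* of the surface is the total length of its intersection with these faces, plus $\beta(x)=1/(x(1-x))$ for each node at position $x$. Its **area** is the pair (weight, length), ordered lexicographically. We identify normal surfaces that have the same intersection with $K$, and redraw normal discs inside tetrahedra when convenient.

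For a normal competitor $F$, place its nodes anywhere in their intervals and join them by straight arcs, which may now cross. The resulting length $\ell_F$ is a smooth proper function on an open cube. Its derivative with respect to one node is
$$\beta'(x)-\sum_j \kappa_j\cos\theta_j.\tag{5.1}$$
The sum is over the arcs leaving the node, and $\theta_j\in(0,\pi)$ is the angle with the direction of increasing $x$. The constants $\kappa_j>0$ are the same for all nodes in the same interval.

**Lemma 5.2.** *For a normal competitor $F$, the minimum of $\ell_F$ is attained by an embedded surface. There is a competitor of least area, and it is normal with straight arcs.*

*Proof.* Two crossing normal arcs can be replaced by shorter disjoint normal arcs with the same endpoints. A disjoint system of normal arcs in a face is determined by its endpoints. Hence sorting the nodes in each interval into their original order does not increase $\ell_F$. So some minimum has its nodes in weak order.

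Suppose two adjacent nodes coincide there. Their angles $\theta_j$ compare in the same direction for all $j$, and (5.1) vanishes for both. So all their arcs coincide, and lead to further pairs of coincident adjacent nodes. Continuing, we find a complementary component of $F$ made entirely of regions between parallel discs. This component is compact, whereas both sides of $F$ are non-compact. Thus the minimum is embedded.

Normal competitors of least weight have bounded diameter and carry $H$. So a non-trivial element of $H$ moves a lifted point of such a surface a bounded distance in $\mathbb H$. This confines the surface to a bounded neighbourhood of the convex core. There are therefore finitely many of them up to normal isotopy. Lemma 3.1 and the first statement complete the proof. ∎

### 5.2 Walls

A **wall** is the preimage in $\widehat N$ of a least area competitor. It is a $\pi_1$–injective plane or open annulus, at bounded distance from the convex hull of the limit set of $H$. It divides $E$ into two sides. Each side contains a neighbourhood of one complementary component of the limit set. We call the closure of that component the *shadow* of the side.

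For a co-oriented surface $F$, let $F(\varepsilon)$ be obtained by moving every node by $\varepsilon$ in the positive direction, keeping the arcs straight.

**Lemma 5.3.** *Let $F\neq F'$ be two least area competitors for the same group, or two walls.*

1. *Let $|c|\ne|c'|$ and let $\delta>0$ be small. However the normal discs are drawn in general position, no null-homotopic circle of $F(c\delta)\cap F'(c'\delta)$ meets $K$.*
2. *If $F$ and $F'$ are compact, or are walls having sides with disjoint shadows, then $F\cap F'\cap K=\emptyset$.*

*Proof.* The arcs of $F$ and $F'$ project to finitely many arcs in $N$. For small $\delta$, depending only on these arcs and on $c,c'$, the pattern of crossings is constant. Common arcs and common nodes are pulled apart. As $\delta\to0$, each crossing tends either to a transverse crossing inside a face or to an endpoint of arcs at a common node.

Circles of intersection inside a tetrahedron can be removed by disc swaps, without changing the other curves. We assume this is done. The area of a piece of either perturbed surface will mean its limit as $\delta\to0$. First suppose that $F$ and $F'$ are compact.

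*Step 1. A competitor $F''$ assembled from pieces of the two perturbed surfaces, with at least one seam, has larger area than $F$.*

Suppose not. Then $F''$ has least weight. By Lemma 3.1 it has no returning arcs, and its arcs are those of a normal competitor. By Lemma 5.2, straightening the arcs and moving the nodes cannot lower its limiting length. So in the limit its arcs are straight, any closed curves in faces have length zero, and (5.1) vanishes at every node.

In particular, no seam passes through a crossing that stays inside a face, since this leaves a corner. Consider a seam through a crossing near a common node. That crossing divides each of two arcs into a short and a long half, and $F''$ uses one half of each. Two short halves form a returning arc, and two long halves leave a corner. So $F''$ uses a short half, say from $F$, and a long half from $F'$.

Thus $F''$ contains this node of $F$. In the limit, each arc leaving it follows either the arc of $F$ or the arc of $F'$, and the latter occurs only after a crossing near the node. The sign of the change in $\theta_j$ at such a crossing is determined by the order of the two perturbed nodes. So at least one angle changes, and all changes have the same sign. Then (5.1) cannot vanish for both $F$ and $F''$, a contradiction.

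*Step 2: proof of (1).* A null-homotopic circle of intersection bounds a disc in each surface. Among all these discs, choose one of least area, and take it innermost. Substituting it for the disc with the same boundary in the other surface gives an embedded competitor that contradicts Step 1.

*Step 3: proof of (2).* Suppose the perturbed surfaces meet. By (1), they cut each other into pieces of non-positive Euler characteristic. Let $U,U'$ be their sides containing a given end. The frontiers of $U\cap U'$ and $U\cup U'$ together use each piece once. Each frontier has a component separating the ends, and this has Euler characteristic at most $\chi(S)$. The total is $2\chi(S)$, so both of these components are competitors. Both have seams, and one has area at most that of $F$. This contradicts Step 1.

So no permitted perturbation has a crossing. A transverse crossing of $F$ and $F'$ would survive perturbation. At a common node with two different corresponding arcs, one of the choices $(c,c')=(0,\pm1)$ would create a crossing. If there is a common node and all arcs agree at all common nodes, then $F=F'$ by connectedness. This proves (2).

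*Step 4: walls.* Let $H'$ be normal of finite index in $H$. By the compact case, the translates under $H/H'$ of a least area competitor for $H'$ are disjoint or equal. They are linearly ordered between the two ends, and the finite group preserves this order. So each is invariant and covers a competitor for $H$. It follows that least area competitors for $H$ lift to least area competitors for $H'$.

Now replace a compact subsurface of a wall by a homeomorphic one with the same boundary, keeping the surface embedded. By residual finiteness, the modification descends to some $\widehat N/H'$. The result is a competitor, since $H_2(E;\mathbb Z_2)=0$. So Step 1 applies to compact modifications of walls.

Step 2 then applies as well. A disc of least area exists because all lengths are finite sums of numbers from a finite non-negative set.

For (2), let $U,U'$ be the sides with disjoint shadows. Then $U\cap U'$ is compact. If the walls are planes, (1) shows that their perturbations are disjoint. If they are annuli, their perturbations can only cut each other into annuli. The non-compact components of the frontiers of $U\setminus U'$ and $U'\setminus U$ would then be compact modifications of the two walls. Both have seams, and the total area has not increased, contrary to Step 1. We conclude as in Step 3. ∎

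### 5.3 Collars cut out by walls

Fix a boundary torus $T$. Use an upper half-space model with its parabolic point at $\infty$. The stabiliser $\Lambda<\Gamma$ is a lattice of translations of $\mathbb R^2$ or $\mathbb R$. Scale so that its shortest vector has length one, and call the set above height one the *standard horoball*. By Shimizu's lemma, the standard horoballs at distinct parabolic points have disjoint interiors. Let $N_T=\widehat N/\Lambda$, the cover with fundamental group $\pi_1T$.

Put $r=1/10$. Choose finitely many points $p$ such that the $\Lambda$–translates of the Euclidean balls $B(p,r)$ cover $\partial\mathbb H\setminus\{\infty\}$. For each $p$ choose a wall with a side, called *outer*, whose shadow $\Omega$ satisfies
$$B(p,2r)\subset\Omega\subset B(p,3r).$$
In the hyperbolic case this is possible by (E). In the Seifert case it follows from the density of the endpoint pairs of hyperbolic elements. The other side is *inner*; it contains the lift of $T$ at $\infty$.

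The translates of $\Omega$ are disjoint, so by Lemma 5.3(2) each of these walls embeds in $N_T$. Let $F_1,\dots,F_m$ be the distinct images. Replace $F_i$ by $F_i(i\delta)$, with one small $\delta$ for all $T$. Then Lemma 5.3(1) applies to each pair $F_i,F_j$. Also, any two $\Gamma$–translates of the chosen walls that were disjoint in $K$ remain so.

**Lemma 5.4.** *There is a chamber $W_T\cong T\times I$ in $N_T$ that contains $T$ and misses $F_1,\dots,F_m$. Its polygons are cut out of the faces by thin neighbourhoods of the arcs of these surfaces.*

*Proof.* Start with $W_0=N_T$. Suppose $W_{j-1}$ is a $\pi_1$–injective chamber containing $T$, missing $F_1,\dots,F_{j-1}$, and with polygons cut out by these surfaces. Draw the normal discs of $F_j$ so that they meet the frontier discs of the rooms in arcs only. Then $F_j$ meets each room in discs.

We claim that $F_j\cap W_{j-1}$ is $\pi_1$–injective in $F_j$. Otherwise, one of its boundary circles $z$ bounds a disc $D\subset F_j$ that near $z$ lies outside $W_{j-1}$. The circle $z$ meets $K$. At such a point, an arc of $F_j$ leaves a polygon, enters $D$, and immediately crosses some $F_i$ with $i<j$. Since $z$ misses $F_i$, the curve of $F_i\cap F_j$ through this crossing is a circle in $D$. This contradicts Lemma 5.3(1).

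Hence cutting $W_{j-1}$ along $F_j$ gives $\pi_1$–injective pieces. The rooms are cut into balls. If such a ball meets the boundary of its tetrahedron in several components, separate them by cutting along discs with boundary in the frontier. This also preserves $\pi_1$–injectivity. Let $W_j$ be the resulting piece containing $T$.

Two polygons in one face are separated by an arc of some normal disc. The boundary of that disc crosses the face only once, so it separates the polygons in the boundary of the tetrahedron. They therefore lie in different rooms, and $W_j$ is a chamber.

Put $W_T=W_m$. Its preimage in $\widehat N$ is on the inner side of all lifts of the $F_i$. The outer sides cover a neighbourhood of $\partial\mathbb H\setminus\{\infty\}$, so they contain all points below some positive height. Thus $W_T$ is compact.

A sphere in $W_T$ bounds a ball in $N_T$. This ball misses the $F_i$, which are connected and non-compact, so it contains no frontier component of $W_T$. Hence $W_T$ is irreducible. As $\pi_1T\to\pi_1W_T$ is an isomorphism, $W_T\cong T\times I$ [He, Chapter 10]. ∎

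**Lemma 5.5.** $\sum_T b(W_T)\lesssim n$.

*Proof.* Lifting the $W_T$ and translating by $\Gamma$ assigns a chamber in $\widehat N$ to every standard horoball. We claim that if two horoballs are at distance $\rho$ with $e^{-\rho}<r^2$, their chambers are disjoint in $K$.

Use the coordinates $z$ and $z'$ belonging to the two horoballs. Let $\xi$ be the centre of the second in the coordinate $z$, and $\xi'$ the centre of the first in the coordinate $z'$. Then
$$|z-\xi|\,|z'-\xi'|=e^{-\rho}.$$
The first horoball has a wall $F$ whose outer shadow contains $B(\xi,r)$. The second has a wall $F'$ whose outer shadow contains $B(\xi',r)$. The inner shadow of $F'$ therefore lies in $\{|z-\xi|\le e^{-\rho}/r\}\subset B(\xi,r)$. So the two inner shadows are disjoint. By Lemma 5.3(2), the walls can be drawn disjointly, each on the outer side of the other. Their inner sides are then disjoint, and the claim follows.

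Only boundedly many horoballs with disjoint interiors can be pairwise within distance $\log(1/r^2)$. Indeed, put one at height one. The others have Euclidean diameters in $[r^2,1]$, and the distances between their centres lie in $[r^2,1/r]$.

By (3.1), each face of $\widehat N$ therefore contains boundedly many big polygons, counted over all these chambers. Summing over one lift of each face of $N$ counts every big polygon of every $W_T$ once. ∎

*Proof of Proposition 5.1.* By Lemma 3.2, the graph $\mathcal G(W_T)$ contains an essential simple closed curve $s_T'$ on the end of $W_T$ opposite to $T$. Moreover, $s_T$ and $s_T'$ are simplicial in a filled triangulation of $W_T$ of size $\lesssim b(W_T)$. Proposition 4.1 gives
$$d(s_T,s_T')\lesssim b(W_T).$$

We now compare $s_T'$ with $a_T$. Lift an edge of $s'_T$ to $\widehat N$. It is part of the boundary of a convex polygon, and runs along a sequence of arcs of walls, each crossing the next. Divide these arcs into six classes, according to their normal type and the side on which the polygon lies. Any two arcs in one class cross, since otherwise one would separate the polygon from the other. By Lemma 5.3(2), crossing walls have intersecting outer shadows. These shadows have diameter at most $6r$. So the union of the outer shadows of the walls along the edge has bounded diameter.

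Consecutive edges share a wall, and $s_T'$ has $\lesssim b(W_T)$ edges. Hence the translation $\lambda\in\Lambda$ given by $s_T'$ has length $|\lambda|\lesssim b(W_T)$.

In the Seifert case, the intersection number of $s_T'$ with $a_T$ is $|\lambda|$. In the hyperbolic case it is at most $2|\lambda|$, since $a_T$ has length one and $\Lambda$ has covolume at least $\sqrt3/2$. Thus $d(s_T',a_T)\lesssim b(W_T)$. Summing over $T$ and applying Lemma 5.5 finishes the proof. ∎

## 6 Bounds on topological volume

**Theorem 1.1.** *Every closed, orientable 3–manifold satisfies $\operatorname{volt}(M)\asymp\Phi(M)$.*

By Proposition 2.4, it suffices to prove $t_C(M)\asymp\Phi(M)$.

### 6.1 The upper bound

Each prime summand contributes a definite amount to $\Phi$, and each connected sum costs a bounded number of tetrahedra. So we may assume $M$ is irreducible. For an Anosov torus bundle, apply Lemma 2.3 to a triangulation containing a slope that minimises $d(s,\varphi s)$ and to its image under $\varphi$.

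Otherwise, consider the pieces. From a Seifert piece $N$, remove neighbourhoods of the exceptional fibres and of one regular fibre. What remains is the circle bundle with orientable total space over a surface with boundary. It has a triangulation of size $\lesssim\sigma(N)$ in which the fibre is simplicial on every boundary torus.

A hyperbolic piece $N$ has a filled triangulation of size $\lesssim\operatorname{vol}(N)$, by (B). Choose any simplicial slopes on its boundary. By Proposition 5.1, their total distance from the preferred slopes is $\lesssim \operatorname{vol}(N)$.

Apply Lemma 2.2 on both sides of each JSJ torus, and join the sides by Lemma 2.3. The total size is $\lesssim\Phi(M)$. ∎

### 6.2 The lower bound

**Lemma 6.1.** *Let $P$ be closed and irreducible, and let $\mathcal F$ be a family of disjoint incompressible tori cutting $P$ into large pieces. Define $d(T)$ using these pieces. Then $\sum_{T\in\mathcal F}(1+d(T))\lesssim t_C(P)$.*

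*Proof.* Take a simplicial filled triangulation of size $n\lesssim t_C(P)$, and make $\mathcal F$ normal and level. The pieces $N$ are chambers, and $\sum b(N)\lesssim n$ by (3.1).

Lemma 3.2(3) gives essential curves $s_T^+,s_T^-$ in the graphs $\mathcal G(N)$ on the two sides of each $T$. By Lemma 3.2(2) and Proposition 5.1, their total distance from the preferred slopes of their own sides is $\lesssim n$.

Both $s_T^+$ and $s_T^-$ are parallel to simple closed paths in the graph $T\cap K$. Their intersection number is therefore at most the number of edges of $s_T^+$. So $1+d(s_T^+,s_T^-)$ is at most twice this number of edges, and the sum over $T$ is $\lesssim n$. ∎

**Lemma 6.2.** *The monodromy $\varphi$ of a torus bundle $P$ has stable length $\lesssim t_C(P)$.*

*Proof.* Fix a simplicial filled triangulation of size $n\lesssim t_C(P)$ and a level fibre $F$. Cut the $k$–fold cyclic cover along one lift of $F$. The subdivision needed near this lift is independent of $k$. The solid tori that it meets are cut into balls, which we triangulate by coning.

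This gives a filled triangulation of $T^2\times I$ of size $\lesssim kn+c_F$, where $c_F$ does not depend on $k$. Its ends carry simplicial slopes $s$ and $\varphi^ks$. Apply Proposition 4.1, divide by $k$, and let $k\to\infty$. ∎

**Lemma 6.3.** *If $P$ is closed and irreducible, then $\Phi(P)\lesssim t_C(P)$.*

*Proof.* Lemma 6.2 deals with Anosov torus bundles. In the other cases, (A) bounds the volumes of the hyperbolic pieces.

A JSJ piece with boundary is either large or the twisted $I$–bundle over the Klein bottle. The latter has two fibre slopes, which span a Farey edge. The deck transformation of its double cover $T^2\times I$ acts on slopes as the reflection $\iota$ in this edge.

Suppose $P$ is the union of two such $I$–bundles along $T$. Then $P$ is doubly covered by a torus bundle with monodromy $\iota_1\iota_2$. We may assume $d(T)>2$, so that the two Farey edges are disjoint. Their images under $\langle\iota_1,\iota_2\rangle$ form a sequence in which each edge separates its neighbours, and consecutive edges are at distance at least $d(T)-2$. So $\iota_1\iota_2$ has stable length at least $2d(T)-4$. Lemma 6.2 applies, since a double cover at most doubles $t_C$.

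If there are both $I$–bundles and large pieces, pass to the double cover dual to the union of the Klein bottles. It consists of two copies of each large piece. An $I$–bundle with boundary $T$ becomes a collar of a torus whose sides have preferred slopes $a$ and $\iota a$. Every path between these passes through a fibre slope of the $I$–bundle, so $d(a,\iota a)\ge 2d(T)-2$. It therefore suffices to treat a closed Seifert fibered space, or a manifold cut into large pieces by a family $\mathcal F$.

In the base of each Seifert piece $N$, choose a maximal disjoint family of one-holed tori, one-holed Klein bottles and discs with three cone points. If these and the boundary circles number at most two, then $\sigma(N)$ is bounded. Otherwise, cutting along their boundaries leaves orbifolds of negative Euler characteristic, and we add the corresponding vertical tori to $\mathcal F$. Afterwards, $\sum\sigma(N)\lesssim 1+|\mathcal F|$. Lemma 6.1 now bounds the remaining terms of $\Phi$. ∎

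*Proof of the lower bound in Theorem 1.1.* Take a simplicial filled triangulation of $M$ of size $n\lesssim t_C(M)$. The rank of $\pi_1M$ is $\lesssim n$. By Grushko's theorem, so is the number of prime summands. This accounts for $S^3$ and for the summands $S^2\times S^1$ and $\mathbb RP^3$.

Cut $M$ along the spheres of Lemma 3.1(2). Each other summand $P$ is obtained by capping off its own chamber $W_P$. This chamber is not an $I$–bundle, so Lemma 3.2 and coning give $t_C(P)\lesssim b(W_P)$. By (3.1), $\sum b(W_P)\lesssim n$. Lemma 6.3 now gives $\Phi(M)\lesssim n$. ∎

### 6.3 Consequences

*Proof of Corollary 1.2.* A triangulation of a link exterior is a filled triangulation of every surgery on the link. So $\Phi$ is bounded on these surgeries.

Conversely, if $\Phi$ is bounded then so is $t_C$, and the manifolds are fillings of finitely many manifolds $X_i$. By the Lickorish–Wallace theorem, each $X_i$ is a partial filling of a link exterior in $S^3$. Take the split union of these links, and use trivial surgery on the components that are not needed. ∎

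*Proof of Theorem 1.3.* By (B), $X$ has a filled triangulation of size $\lesssim\operatorname{vol}(X)$. This is also a filled triangulation of $N$. Apply Proposition 5.1 to both, with the same simplicial slopes. ∎

**Remark 6.4.** Since $\Phi$ is additive, $\operatorname{volt}(M_1\#\cdots\#M_n)\asymp\sum\operatorname{volt}(M_i)$ whenever no $M_i$ is $S^3$. In particular, the ratio in [KRSTT, Question 4.8] lies between two positive constants that depend on neither $M$ nor $n$.

## 7 Minimisers with many components

We separate essential tori by long hyperbolic necks, which a link of small volume cannot cross.

**Lemma 7.1.** *For each closed hyperbolic 3–manifold $Z$ there is $\eta>0$ with the following property. Every non-empty link $J\subset Z$ with irreducible exterior satisfies $v_{tet}\|Z\setminus J\|\ge\operatorname{vol}(Z)+\eta$.*

*Proof.* Non-empty hyperbolic links in $Z$ have volume greater than $\operatorname{vol}(Z)$, and these volumes are well-ordered [Th]. Let $\operatorname{vol}(Z)+\eta$ be the least one.

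A JSJ torus of the exterior of $J$ compresses in $Z$. So it bounds a solid torus, or it bounds a knot exterior that forms a ball together with a neighbourhood of the compressing disc. In the second case, replace the knot exterior by a solid torus whose meridian meets the boundary of the disc once. This does not change $Z$.

In both cases, $Z$ is a filling of the part of the exterior on one side of the torus. By induction, $Z$ is a filling of a single JSJ piece. That piece cannot be Seifert fibered, so it is the exterior of a non-empty hyperbolic link in $Z$. Now apply (A). ∎

**Theorem 1.4.** *For every $k\ge1$ there is a $k$–fold cover $M_k\to M_1$ of closed, orientable, irreducible, non-hyperbolic 3–manifolds with $h(M_k)\ge2k$ and $\operatorname{volt}(M_k)=k\operatorname{volt}(M_1)$.*

*Proof.* Fix a compact hyperbolic manifold $B$ with two totally geodesic boundary components $\partial_0B$ and $\partial_1B$, and call its copies *blocks*. A *neck* is a chain of $2m$ blocks, each the mirror image of the previous one, with $\partial_0B$ at both ends.

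Fix a compact, irreducible, $\partial$–irreducible manifold $Q$ that contains an incompressible torus and has boundary two copies of $\partial_0B$. For example, remove a knot with excellent exterior from $\partial_0B\times I$ and glue in a trefoil exterior. Attach a neck to each boundary component, obtaining $Q_m$. Let $M_1$ be the double of $Q_m$. Let $M_k$ be its $k$–fold cyclic cover, a ring of $2k$ copies of $Q_m$ containing $8km$ blocks. We fix $k$ and take $m$ large.

First we show that
$$\operatorname{volt}(M_k)\le 8km\operatorname{vol}(B)+o(m).\tag{7.1}$$
Fix a knot in $Q$ with excellent exterior. By (C), its copies form a hyperbolic link in $M_k$. Given $\varepsilon>0$, choose a fundamental cycle of the double $DB$ with norm at most $\|DB\|+\varepsilon$. Its lift to the infinite cyclic cover, an infinite neck, is the sum of the translates of one finite chain. In each neck of $M_k$, use the translates supported in that neck. For large $m$, their boundary consists of two cycles near the ends that do not depend on $m$. So they extend to a relative fundamental cycle of the link exterior at a cost independent of $m$. Since $\varepsilon$ is arbitrary, (A) gives (7.1).

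Now let $L$ be any minimiser in $M_k$. Isotope it to meet the boundaries of the blocks minimally. These surfaces are then essential in its exterior. If $L$ meets a block, doubling gives a non-empty link in $DB$ with irreducible exterior. If $L$ meets $j$ blocks, (F) and Lemma 7.1 give
$$\operatorname{volt}(M_k)\ge 8km\operatorname{vol}(B)+j\eta/2.$$
By (7.1), $j=o(m)$. So for large $m$, every neck contains a block that misses $L$.

In the $i$th copy of $Q_m$, choose such a block in each neck. Let $Z_i$ be the part between and including these two blocks, and let $L_i=L\cap Z_i$. This is a sublink of $L$. It is non-empty, since $L$ must meet the incompressible torus in $Q$. Hence $h(M_k)\ge2k$.

The exterior of $L_i$ in $Z_i$ is cut from a hyperbolic manifold along closed incompressible surfaces. No essential annulus reaches $\partial Z_i$, because the end blocks are acylindrical. So this exterior is excellent. By (C), the sublink $L'=\bigcup L_i$ is hyperbolic in $M_k$, and the double $DL_i$ is hyperbolic in $M_1$. Applying (F) along the boundaries of the copies of $Q_m$ gives
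$$\operatorname{volt}(M_k)\ge\operatorname{vol}(M_k\setminus L')\ge\frac12\sum_{i=1}^{2k}\operatorname{vol}(M_1\setminus DL_i)\ge k\operatorname{volt}(M_1).$$
Lifting a minimiser of $M_1$ gives the reverse inequality. ∎

The proof shows that $h$ is unbounded, but does not compute it. The following part of [KRSTT, Question 2.5] is not settled here.

**Question 7.2.** Is every positive integer a value of $h$?
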